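# Inversion symmetry and reflection positivity characterize fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jorgensen, Neeb and Ólafsson proved that normalized fractional Brownian motion on the line is projectively invariant, and that it is reflection positive exactly for Hurst index $H\le 1/2$. We determine all random fields with stationary increments that have these properties, in every dimension. If a nonlinear, stochastically continuous field on $\mathbb R^d$ and some positively weighted inversion of it both have stationary increments, then the field is a random multiple of fractional Brownian motion. No Gaussianity, moment, self-similarity, isotropy or Markov assumption is made. Such a field has a reflection positive normalization exactly when $d=1$ and $H\le 1/2$. For square integrable self-similar processes on a half line, time inversion characterizes the random multiples of fractional Brownian motion for $H\neq 1/2$, but not for $H=1/2$.

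## 1 Introduction

Reflection positivity is the condition that allows one to pass from a euclidean random field to the Hilbert space of a quantum theory ([OS73]). It consists of an invariance under an involution of the index set and a positivity condition on one half of that set. In this paper the involution is the inversion
$$\theta x=x^*:=x/|x|^2\quad\text{on}\quad M:=\mathbb R^d\setminus\{0\},$$
and the half is $M_+:=\{x: 0<|x|<1\}$.

For $0<H<1$, fractional Brownian motion $B^H$ is the centered Gaussian field with covariance
$$C^H(x,y)=\tfrac12\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).$$
Jorgensen, Neeb and Ólafsson studied the normalized kernel $\tilde C^H(x,y)=|x|^{-H}|y|^{-H}C^H(x,y)$ for $d=1$. They showed that it is invariant under the Möbius transformations preserving $\{0,\infty\}$ ([JNO18, Prop. 5.7]), which extends Lévy's projective invariance of Brownian motion ([Le65], [HKNY69]). They also showed that it is reflection positive if and only if $H\le\frac12$ ([JNO18, Thm. 6.3]).

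These results take the Gaussian law, the covariance and the dimension as given. We show that, up to a random factor, all three follow from reflection positivity. Let $X$ be any stochastically continuous field on $\mathbb R^d$ with $X_0=0$ and stationary increments, other than a random linear function, and let $w$ be a positive continuous function on $M$. Our central result, Theorem 4.3, is the equivalence
$$w(x)X_{x^*}\ \text{has stationary increments}\iff w(x)=c|x|^{2H}\ \text{ and }\ X\overset d=RB^H,$$
where $0<H<1$ and $R\ge0$ is a random variable independent of $B^H$. From it we derive in Theorem 5.2 that
$$\text{some normalization of }X\text{ is reflection positive}\iff d=1,\quad X\overset d=RB^H,\quad H\le\tfrac12 .$$
The case $d=1$, $X=B^H$ is [JNO18, Thm. 6.3].

The paper is organized as follows. Section 2 introduces the group $\Gamma$ of linear symmetries of the law of a field. In Section 3 we study a word in translations and inverted translations which is trivial as a Möbius transformation but not as an element of $\Gamma$. Its eigenvalues force $w$ to be a power. In Section 4 we identify this element as a rotation in a plane and obtain from it all finite dimensional rotations. Section 5 treats reflection positivity. In Section 6 we assume the symmetries only on $[0,\infty)$, where they generate a semigroup and another method is needed. For square integrable self-similar processes the characterization survives for $H\ne\frac12$ (Theorem 6.4) and fails for $H=\frac12$ (Example 6.5), while the classification of reflection positive processes holds without exception (Theorem 6.6). Section 7 lists open problems, and Appendix A solves a functional equation.

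We know of no earlier converse to projective invariance. Every centered self-similar Gaussian process on a half line is invariant under time inversion ([Pi11, §3]). The closest rigidity theorems are the characterizations of the Gaussian free field by Berestycki, Powell and Ray [BPR20, BPR21] and by Aru and Powell [AP22], and of fractional Gaussian fields by Aru and Woessner [AW24]. They rest on a domain Markov or martingale-type property, whereas Theorem 4.3 uses symmetry alone. Takenaka [Ta88] found an $\mathrm{SL}_2(\mathbb R)$-symmetry of Brownian motion that corresponds to the sign-changing weight $w(t)=t$. Example 6.5 shows that this symmetry does not characterize the random multiples of Brownian motion, so the positivity of $w$ is essential.

## 2 Random fields and reflection positivity

In this section we fix the notation and reduce reflection positivity of Gaussian mixtures to that of kernels. The symbol $\overset d=$ denotes equality of all finite dimensional distributions.

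**Definition 2.1.** An *si-field* is a real process $(X_x)_{x\in\mathbb R^d}$ that is continuous in probability, satisfies $X_0=0$, and has stationary increments: $(X_{x+h}-X_h)_x\overset d=(X_x)_x$ for all $h$. It is *linear* if there is a random vector $\xi$ with $X_x=\xi\cdot x$ a.s. for each $x$. It is a *scale mixture* of $B^H$ if $X\overset d=RB^H$ with $R\ge 0$ independent of $B^H$.

Let $V$ be the real vector space with basis $(b_x)_{x\in M}$, and put $b_0:=0$. For a function or field $f$ on $\mathbb R^d$, we write $v\mapsto f(v)$ for the linear extension of $b_x\mapsto f(x)-f(0)$. To an si-field $X$ we associate
$$\Phi(v):=\mathbb E\,e^{iX(v)},\qquad \Gamma:=\{A\in \mathrm{GL}(V):\Phi\circ A=\Phi\},\qquad \mathcal N:=\{v: X(v)=0\text{ a.s.}\}.$$
For $A\in\Gamma$ we have $X(Av)\overset d=X(v)$. Hence $\Gamma$ acts on $\bar V:=V/\mathcal N$; images in $\bar V$ are marked by a bar. Stationarity of the increments says that $\Gamma$ contains the translations
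$$T_hb_x:=b_{x+h}-b_h .$$

When $H\in(0,1)$ is given, we put $\langle b_x,b_y\rangle:=C^H(x,y)$. The spectral representation
$$\Big\|\sum_j c_jb_{x_j}\Big\|^2=c_{d,H}\int_{\mathbb R^d}\Big|\sum_j c_j(e^{ik\cdot x_j}-1)\Big|^2\frac{dk}{|k|^{d+2H}},\qquad c_{d,H}>0,$$
shows that this is an inner product on $V$. The $T_h$ are orthogonal for it. Since $|x^*-y^*|=|x-y|/(|x||y|)$, so is the involution
$$J_Hb_x:=|x|^{2H}b_{x^*}.$$

**Definition 2.2.** Let $\theta$ be an involution of a set $T$ and let $U\subseteq T$.

(a) A positive definite kernel $K$ on $T$ is *reflection positive* for $(T,U,\theta)$ if it is $\theta$-invariant and $K(x,\theta y)$ is positive definite on $U$.

(b) A process $(Z_x)_{x\in T}$ is *reflection positive* for $(T,U,\theta)$ if $Z\circ\theta\overset d=Z$ and
$$\mathbb E[\bar F\,\Theta F]\ge0\quad\text{for all}\quad F\in\mathcal E_+:=L^2(\sigma(Z_x:x\in U)).$$
Here $\Theta$ is the unitary involution $F(Z)\mapsto F(Z\circ\theta)$.

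For constant $R$ the following lemma is classical.

**Lemma 2.3.** *Let $W$ be a centered Gaussian process on $T$ whose covariance $K$ is $\theta$-invariant and strictly positive definite. Let $U$ be infinite, and let $R\ge0$ be independent of $W$ with $\mathbb P(R>0)>0$. Then $Z=RW$ is reflection positive if and only if $K$ is.*

*Proof.* We index $Z$ linearly by formal linear combinations of points, with the inner product given by $K$.

Suppose that $K$ is reflection positive. The variables $F=\sum c_je^{iZ(v_j)}$, with the $v_j$ supported in $U$, are dense in $\mathcal E_+$. By Schur's product theorem,
$$\mathbb E[\bar F\,\Theta F\mid R]=\sum_{j,k}\bar c_jc_k\,e^{-R^2(\|v_j\|^2+\|v_k\|^2)/2}\,e^{R^2\langle v_j,\theta v_k\rangle}\ge0 .$$

For the converse, choose an orthonormal sequence $(v_j)$ supported in $U$. The averages of $Z(v_j)^2$ and those of $Z(\theta v_j)^2$ both converge a.s. to $R^2$. So $R$ is a function of $Z|_U$, and it is fixed by $\Theta$. For $v$ supported in $U$, the variable $F=1_{\{R>0\}}Z(v)/R$ therefore lies in $\mathcal E_+$, and $\mathbb E[F\,\Theta F]=\mathbb P(R>0)\langle v,\theta v\rangle$. ∎

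## 3 The weight of an inversion

In this section we show that an inversion symmetry produces a Hurst index. Throughout, $X$ is an si-field, $w:M\to(0,\infty)$ is continuous, and we assume that
$$Y_x:=w(x)X_{x^*},\quad Y_0:=0,\quad\text{has stationary increments.}\tag{I}$$
The field $Y$ is continuous in probability on $M$, and also at $0$ because $Y_x\overset d=Y_{x+h}-Y_h$. With $Jb_x:=w(x)b_{x^*}$ we have $Y(v)=X(Jv)$, so (I) means that
$$K_h:=JT_hJ^{-1}\in\Gamma\quad\text{for all }h\in\mathbb R^d .$$

### 3.1 Finite dimensional invariant subspaces

**Lemma 3.1.** *If a subgroup of $\Gamma$ leaves a finite dimensional subspace $F\subseteq\bar V$ invariant, then it preserves some inner product on $F$.*

*Proof.* It suffices to show that its orbits in $F$ are bounded, since its image in $\mathrm{GL}(F)$ is then relatively compact. Suppose that $r_n:=|A_nv|\to\infty$ for some norm on $F$. Along a subsequence, $A_nv/r_n\to v'\ne0$. But $X(A_nv/r_n)\overset d=X(v)/r_n\to0$, so $X(v')=0$ a.s. This contradicts the definition of $\bar V$. ∎

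**Lemma 3.2.** *If the $\bar b_x$, for $x$ in some nonempty open set, span a space of dimension at most $2$, then $X$ is linear.*

*Proof.* For an open ball $O$, let $L(O)$ be the span of the $\bar b_x-\bar b_y$ with $x,y\in O$. Since $T_hL(O)=L(O+h)$, its dimension is a nondecreasing function of the radius. This function is at most $2$ near zero, hence constant on some interval $(0,r]$. Two intersecting balls of radius $r$ contain a common smaller ball, so they have the same space $L(O)$. Chains of such balls now give $\bar V=L(O)$, and thus $\dim\bar V\le2$.

The map $x\mapsto\bar b_x$ is continuous, so by Lemma 3.1 the $T_h$ form a continuous orthogonal representation on $\bar V$. If it is trivial, then $x\mapsto \bar b_x$ is additive and $X$ is linear.

Otherwise $\bar V\cong\mathbb C$ and $T_h=e^{ik\cdot h}$ with $k\ne0$. The identity $(T_h-1)\bar b_x=(T_x-1)\bar b_h$ gives $\bar b_x=(e^{ik\cdot x}-1)v$ with $v\neq0$. Choose $x$ with $k\cdot x=2\pi$. Then $X_x=0$, so $Y_{x^*}=0$. By (I) we get $Y_{2x^*}=0$, that is, $X_{x/2}=0$. This contradicts $\bar b_{x/2}=-2v$. ∎

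### 3.2 The square of a Weyl element

For $a\in M$ we put
$$S_a:=T_{-a}K_{a^*}T_{-a}\in\Gamma,\qquad P_a:=\operatorname{span}\{b_a,b_{-a}\},\qquad s_ax:=\frac{|a|^2x-2(a\cdot x)a}{|x|^2}.$$
If a plane through $0,a,x$ is identified isometrically with $\mathbb C$, or if $d=1$, then $s_ax=-a^2/x$. Thus $s_a$ is an involution of $M$ that exchanges $a$ and $-a$. We write $u(x):=w(x^*)$.

**Lemma 3.3.** *The plane $P_a$ is $S_a$-invariant, and for $x\ne0,\pm a$,*
$$S_a^2b_x\in m_a(x)b_x+P_a,\qquad\text{where}\quad m_a(x):=\frac{u(x+a)\,u(s_ax+a)}{u(x-a)\,u(s_ax-a)} .$$
*If $w(x)=c|x|^{2H}$ for some $H\in\mathbb R$, then*
$$S_ab_a=-b_{-a},\qquad S_ab_{-a}=b_a+(4^H-2)b_{-a}.\tag{1}$$

*Proof.* From $Jb_{y^*}=u(y)b_y$ we obtain, for $y\neq0$,
$$K_{a^*}b_y=\frac{u(y')b_{y'}-u(a)b_a}{u(y)},\qquad y':=(y^*+a^*)^*,$$
where the first term is absent for $y=-a$. In complex notation $y'=ay/(y+a)$, so $y=x-a$ gives $y'=s_ax+a$. We apply $K_{a^*}$ and then $T_{-a}$ to $T_{-a}b_x=b_{x-a}-b_{-a}$. For $x\ne0,a$ the result is
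$$S_ab_x=\frac{u(s_ax+a)}{u(x-a)}\,b_{s_ax}+\Big(\frac{u(a)-u(s_ax+a)}{u(x-a)}-\frac{u(a)}{u(-a)}\Big)b_{-a},$$
and for $x=a$ it is $S_ab_a=-\frac{u(a)}{u(-a)}b_{-a}$. All assertions follow from these two formulas. ∎

**Proposition 3.4.** *If $X$ is not linear, then $m_a\equiv1$ for all $a$, and $w(x)=c|x|^{2H}$ with $c>0$ and $0<H<1$.*

*Proof.* **Step 1:** The space $\bar P_a+\mathbb R\bar b_x$ is $S_a^2$-invariant. If $\bar b_x\notin\bar P_a$, then the positive number $m_a(x)$ is an eigenvalue of $S_a^2$ on this space, so it equals $1$ by Lemma 3.1. Hence $\bar b_x\in\bar P_a$ on the open set where $m_a\ne1$. By Lemma 3.2 this set is empty.

**Step 2:** Let $\mathbb K=\mathbb R$ if $d=1$, and otherwise identify a plane through $0$ with $\mathbb K=\mathbb C$. For $p\in\mathbb K^\times$ and $\lambda\in\mathbb K\setminus\{0,\pm1\}$, put $x=p/(1+\lambda)$, $a=\lambda x$ and $\kappa=(1-\lambda)/(1+\lambda)$. Then
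$$x+a=p,\qquad x-a=\kappa p,\qquad s_ax+a=\lambda\kappa p,\qquad s_ax-a=-\lambda p .$$
So $m_a(x)=1$ says that $f=\log u$ satisfies
$$f(p)+f(\lambda\kappa p)=f(\kappa p)+f(-\lambda p).\tag{2}$$
By Lemma A.1, $w(x)=c|x|^{2H}$ on $\mathbb K^\times$ for some $c>0$ and $H\in\mathbb R$. For $d\geq2$, the planes through a fixed line cover $\mathbb R^d$ and all give the same constants.

**Step 3:** Suppose that $H\le0$. Then $X_y=c^{-1}|y|^{2H}Y_{y^*}\to0$ in probability as $|y|\to\infty$. Since $X_x\overset d=X_{x+y}-X_y$, this gives $X=0$, which is excluded.

By (1), the operator $S_a|_{P_a}$ has determinant $1$ and trace $4^H-2$. If $H>1$, it has no eigenvalue of modulus one. Then Lemma 3.1 gives $\bar P_a=0$ for all $a$, so again $X=0$.

If $H=1$, this operator is unipotent, so it acts trivially on $\bar P_a$ by Lemma 3.1. Thus $\bar b_a=-\bar b_{-a}$, and applying $T_h$ yields $\bar b_{h+a}+\bar b_{h-a}=2\bar b_h$. Hence $x\mapsto\bar b_x$ is additive, and $X$ is linear by continuity in probability. Only $0<H<1$ remains. ∎

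## 4 Projective invariance characterizes fractional Brownian motion

We now determine the law of $X$. In the next two lemmas, $X$ is nonlinear and satisfies (I), and $V$ carries the inner product $C^H$ with $H$ from Proposition 3.4. This inner product is only an auxiliary structure, since $X$ need not have any moments. For $e\ne0$, let $\sigma(e)$ be the orthogonal reflection of $V$ in $e^\perp$.

**Lemma 4.1.** *For all $x\ne y$ in $\mathbb R^d$, we have $\sigma(b_x-b_y)\in\Gamma$.*

*Proof.* Since $J=cJ_H$, the operator $S_a$ is orthogonal. By Lemma 3.3 and $m_a\equiv1$, the operator $S_a^2-1$ maps $V$ into $P_a$. It also preserves $P_a^\perp$, so it vanishes there.

On $P_a$, the operator $S_a^2$ is a rotation, and $S_a^2b_a=-b_a-(4^H-2)b_{-a}$ by (1). Because $2\langle b_a,b_{-a}\rangle=(2-4^H)|a|^{2H}$, the rotation $\sigma(b_{-a})\sigma(b_a)$ has the same effect on $b_a$. Therefore
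$$\sigma(b_{-a})\sigma(b_a)=S_a^2\in\Gamma .$$

Put $e_n:=b_{(n+1)a}-b_{na}$. Conjugation by $T_{na}$ gives $\sigma(e_{n-1})\sigma(e_n)\in\Gamma$. Multiplying these elements and inverting, we find $\sigma(e_n)\sigma(b_a)\in\Gamma$ for all $n\geq 1$. For $v\in V$ and $v':=\sigma(b_a)v$, this means
$$\Phi(v)=\Phi(v'-\varepsilon_ne_n),\qquad\varepsilon_n:=2|a|^{-2H}\langle v',e_n\rangle .$$
Now $\langle b_x,e_n\rangle$ is a second difference of $\frac12|\cdot|^{2H}$ at $na$, so $\varepsilon_n=O(n^{2H-2})\to0$. As $X(e_n)\overset d=X_a$, the variables $\varepsilon_nX(e_n)$ tend to $0$ in probability. Hence $\Phi(v)=\Phi(v')$, that is, $\sigma(b_a)\in\Gamma$. Finally, take $a=x-y$ and conjugate by $T_y$. ∎

Generating orthogonal groups from reflections is a known route to spherical symmetry (cf. [EP77]). Here the continuous parameter permits a direct argument.

**Lemma 4.2.** *The value $\Phi(v)$ depends only on $\|v\|$.*

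*Proof.* Write $(v\wedge v')z:=\langle v',z\rangle v-\langle v,z\rangle v'$. We first show that $e^{t\,b_x\wedge b_y}\in\Gamma$ for all $t\in\mathbb R$ and all $x\ne y$ in $M$.

For $r$ near $1$, consider the triangle with vertices $0,b_x,b_{ry}$. The ratio $\|b_{ry}\|/\|b_x\|$ is strictly increasing in $r$, so the angles cannot all be constant on an interval. Hence there is a sequence $r_n\to1$ for which some angle is an irrational multiple of $\pi$. By Lemma 4.1, $\Gamma$ then contains a rotation of infinite order in the plane of the triangle. Since $\Phi$ is continuous on finite dimensional subspaces, $\Gamma$ contains all the rotations $e^{t\,b_x\wedge b_{r_ny}}$. For fixed $t$ and $v$,
$$e^{t\,b_x\wedge b_{ry}}v=v+c_1(r)b_x+c_2(r)b_{ry}$$
with continuous functions $c_1,c_2$. Continuity of $X$ in probability allows us to pass to the limit $r_n\to1$, which proves the claim.

Let $F$ be spanned by finitely many $b_x$, with $\dim F\ge2$, and let $\mathrm{SO}(F)$ act trivially on $F^\perp$. Then $\Gamma\cap \mathrm{SO}(F)$ is a closed subgroup whose Lie algebra contains the corresponding $b_x\wedge b_y$. These span $\mathfrak{so}(F)$, so $\mathrm{SO}(F)\subseteq\Gamma$. Any two vectors of $V$ lie in such an $F$. ∎

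**Theorem 4.3.** *Let $X$ be a nonlinear si-field on $\mathbb R^d$, $d\ge1$, and let $w:M\to(0,\infty)$ be continuous. Put $Y_x:=w(x)X_{x^*}$ and $Y_0:=0$. The following are equivalent:*

(a) *$Y$ has stationary increments.*

(b) *$Y\overset d=cX$ for some $c>0$.*

(c) *There are $c>0$ and $H\in(0,1)$ such that $w(x)=c|x|^{2H}$ and $X$ is a scale mixture of $B^H$.*

*Proof.* (c) ⇒ (b) holds because $J_H$ is orthogonal, and (b) ⇒ (a) is clear.

(a) ⇒ (c): Proposition 3.4 gives the form of $w$. By Lemma 4.2, $\Phi(v)=\varphi(\|v\|)$ with $\varphi$ continuous and $\varphi(0)=1$. As $V$ is infinite dimensional, $\varphi(|\cdot|)$ is positive definite on every $\mathbb R^n$. Schoenberg's theorem ([Sch38]) states that every such function has the form $\varphi(t)=\mathbb E\,e^{-R^2t^2/2}$ for a random variable $R\ge0$. So $\Phi$ is the characteristic functional of $RB^H$. ∎

**Remark 4.4.** In the Möbius group of $\mathbb R^d\cup\{\infty\}$, the stabilizer of $\{0,\infty\}$ is generated by the dilations, $\mathrm O_d(\mathbb R)$ and $\theta$. All of these preserve $\tilde C^H$. For $\alpha\ne\gamma$ and any Möbius map $g$ sending $\{\alpha,\gamma\}$ to $\{0,\infty\}$, the kernel
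$$C^H_{\alpha,\gamma}(x,y):=\tilde C^H(gx,gy)$$
is therefore independent of $g$, and the family of these kernels is Möbius covariant. For $d=1$ it is the family of [JNO18]. By Theorem 4.3, a single inversion symmetry already implies this full invariance.

## 5 Reflection positivity in all dimensions

We first decide reflection positivity for the kernels $\tilde C^H$ and then for arbitrary si-fields. The binomial expansion for $d=1$ is the one used in [JNO18, Prop. 6.1]. The failure for $d\ge2$ parallels the restriction $\lambda\ge d-2$ for the Riesz kernels $|x-y|^{-\lambda}$, $\lambda>0$ ([FL10], [NO14]).

**Proposition 5.1.** *Let $0<H<1$ and let $U\subseteq M_+$ be open and nonempty. Then $\tilde C^H$ is reflection positive for $(M,U,\theta)$ if and only if $d=1$ and $H\le\frac12$.*

*Proof.* We have to examine the kernel
$$k(x,y):=2|x|^H|y|^H\tilde C^H(x,y^*)=|x|^{2H}|y|^{2H}+1-\big(1-2x\cdot y+|x|^2|y|^2\big)^H .$$
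For $|\zeta|<1$ we write
$$1-(1-\zeta)^\beta=\sum_{n\ge1}a_n(\beta)\zeta^n,\qquad a_n(\beta)=\frac{\beta(1-\beta)\cdots(n-1-\beta)}{n!}.$$

**Case $d=1$:** Here $k(x,y)=|xy|^{2H}+\sum_{n\geq1} a_n(2H)(xy)^n$. For $H\le\frac12$ all coefficients are nonnegative, so $k$ is positive definite.

For $H>\frac12$ we have $a_n(2H)<0$ for all $n\ge2$. Choose a real $0\ne\varphi\in C_c^\infty(U)$ with $\int\varphi''(x)|x|^{2H}dx=0$. Then
$$\iint\varphi''(x)\varphi''(y)k(x,y)\,dx\,dy=\sum_{n\ge2}a_n(2H)\,n^2(n-1)^2\Big(\int\varphi(x)x^{n-2}dx\Big)^2 .$$
This is negative, because not all moments of $\varphi$ vanish.

**Case $d\ge2$:** We restrict $k$ to a plane through $0$ that meets $U$, and identify this plane with $\mathbb C$. With $a_n:=a_n(H)>0$ and $g(\zeta):=\sum a_n\zeta^n$, we get
$$k(z,z')=|zz'|^{2H}+2\operatorname{Re}g(z\bar z')-|g(z\bar z')|^2 .$$
The middle term is harmonic in $z$. Choose a real $0\ne\varphi\in C_c^\infty(U\cap\mathbb C)$ with $\int|z|^{2H}\Delta\varphi=0$. Then
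$$\iint\Delta\varphi(z)\Delta\varphi(z')\,k(z,z')=-16\sum_{m,n\ge1}m^2n^2a_ma_n\Big|\int\varphi(z)z^{m-1}\bar z^{\,n-1}\Big|^2,$$
which is negative for the same reason. ∎

**Theorem 5.2.** *Let $X$ be a nonlinear si-field on $\mathbb R^d$, let $n:M\to(0,\infty)$ be continuous, and put $Z_x:=X_x/n(x)$. The following are equivalent:*

(a) *$Z$ is reflection positive for $(M,M_+,\theta)$.*

(b) *$Z$ is reflection positive for $(M,U,\theta)$, for some nonempty open $U\subseteq M_+$.*

(c) *$d=1$, and there is $H\in(0,\frac12]$ such that $X$ is a scale mixture of $B^H$ and $n(x)/n(x^*)=|x|^{2H}$.*

*Proof.* Invariance of $Z$ under $\theta$ means that $w(x)X_{x^*}\overset d=X_x$ for $w(x)=n(x)/n(x^*)$. This weight equals $1$ on the unit sphere. By Theorem 4.3, invariance therefore holds if and only if $w(x)=|x|^{2H}$ and $X\overset d=RB^H$ for some $H\in(0,1)$.

In that case $\rho(x):=|x|^H/n(x)$ is $\theta$-invariant, and $Z\overset d=RW$, where $W$ is Gaussian with covariance $\rho(x)\rho(y)\tilde C^H(x,y)$. Also $\mathbb P(R>0)>0$, since $X\ne0$. The factors $\rho$ do not affect reflection positivity, so Lemma 2.3 and Proposition 5.1 complete the proof. ∎

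Linear fields must be excluded: $\xi\cdot x/|x|$ is fixed pointwise by $\theta$, hence trivially reflection positive.

**Corollary 5.3.** *Let $\psi$ be a continuous real negative definite function on $\mathbb R^d$ that vanishes exactly at $0$ and is not a quadratic form. The kernel*
$$\frac{\psi(x)+\psi(y)-\psi(x-y)}{2\sqrt{\psi(x)\psi(y)}}$$
*is $\theta$-invariant if and only if $\psi(x)=c|x|^{2H}$ with $0<H<1$. It is reflection positive for $(M,M_+,\theta)$ if and only if, in addition, $d=1$ and $H\le\frac12$.*

*Proof.* Apply Theorem 4.3 to the centered Gaussian si-field with variance $\psi$ and the weight $w(x)=\sqrt{\psi(x)/\psi(x^*)}$. Then use Proposition 5.1. ∎

**Remark 5.4.** A reflection in a sphere that exchanges two points $\alpha,\gamma$ is conjugate to $\theta$ by a Möbius map sending these points to $0,\infty$. The results above therefore transfer to all such reflections. In particular, $C^H_{\alpha,\gamma}$ is reflection positive exactly for $d=1$ and $H\le\frac12$.

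## 6 Processes on a half line

In this section the symmetries are assumed only for positive times. We fix $0<H<1$ and a square integrable process $(X_t)_{t\ge0}$, not identically zero, with $X_0=0$, stationary increments, and $(X_{ct})_t\overset d=(c^HX_t)_t$ for $c>0$.

### 6.1 The case $H\neq\frac12$

The law of $X$ extends uniquely to that of a self-similar si-field on $\mathbb R$, and $\mathbb E\,X(v)^2=\|v\|^2\,\mathbb E X_1^2$. We realize this field on the space of all paths vanishing at $0$. There the maps
$$(D\omega)(t)=2^{-H}\omega(2t),\qquad(\tau_h\omega)(t)=\omega(t+h)-\omega(h)$$
preserve the measure. Let $\mathcal I$ be the $\sigma$-algebra of $D$-invariant events, and put $Q:=\mathbb E[X_1^2\mid\mathcal I]$. The first lemma is an instance of the Mautner phenomenon.

**Lemma 6.1.** *Every $G\in L^\infty(\mathcal I)$ satisfies $G\circ\tau_h=G$ a.s. In particular, $Q=\mathbb E[X_{-1}^2\mid\mathcal I]$.*

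*Proof.* Since $\tau_hD=D\tau_{2h}$, the norm $\|G\circ\tau_h-G\|_2$ does not change when $h$ is halved. It tends to $0$ as $h\to0$, because this is true on the total set of the variables $e^{iX(v)}$. Hence it vanishes. The last assertion follows from $X_1\circ\tau_{-1}=-X_{-1}$. ∎

For $y<z$, let $V[y,z]$ be the span of the $b_s-b_t$ with $s,t\in[y,z]$. Define $p_v(y)$, linearly in $v$, by $p_{b_x}(y):=|x-y|^{2H}-|y|^{2H}$. Then
$$2\langle v,b_z-b_y\rangle=p_v(y)-p_v(z).\tag{3}$$
In the next two lemmas we assume that $Y_t:=t^{2H}X_{1/t}$, with $Y_0:=0$, has stationary increments on $[0,\infty)$.

**Lemma 6.2.** *Let $v\in V[y,z]$, $e:=b_z-b_y$, $L:=z-y$ and $G\in L^\infty(\mathcal I)$. Then*
$$\mathbb E\big[G\,e^{iX(v)-ip_v(y)L^{-2H}X(e)}\big]=\mathbb E\big[G\,e^{iX(v)+ip_v(z)L^{-2H}X(e)}\big].\tag{4}$$

*Proof.* **Step 1:** Let $G=1$. As processes in $r\in(0,1)$,
$$X_r-r^{2H}X_1=r^{2H}(Y_{1/r}-Y_1)\overset d=r^{2H}Y_{(1-r)/r}=(1-r)^{2H}X_{r/(1-r)} .$$
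The same computation, with $X$ and $Y$ exchanged and $r$ replaced by $1-r$, leads to the same process. Hence
$$\big(X_r-r^{2H}X_1\big)_{0\le r\le1}\overset d=\big(Y_{1-r}-(1-r)^{2H}Y_1\big)_{0\le r\le1}.\tag{5}$$
The process $Y$ is also $H$-self-similar, and we extend its law to $\mathbb R$. In (5), take increments from $\frac12$ to $\frac12+\varepsilon t$, divide by $\varepsilon^H$, and let $\varepsilon\to0$. Since $H<1$, we obtain $(X_t)_t\overset d=(Y_{-t})_t$, and so $(Y_s)_s\overset d=(X_{1-s}-X_1)_s$. Thus (5) becomes
$$\big(X_r-r^{2H}X_1\big)_{0\le r\le1}\overset d=\big(X_r-X_1+(1-r)^{2H}X_1\big)_{0\le r\le1}.$$
Evaluating both sides on $v$ gives (4) for $[0,1]$. Translation and scaling give it for $[y,z]$.

**Step 2:** Fix $c\in(y,z)$. For $v'\in V$ we have $X(v')\circ D^{-n}\circ\tau_c=X(v'_n)$, where $v'_n$ is obtained by replacing each $b_x$ with $2^{nH}(b_{c+2^{-n}x}-b_c)$. For large $n$ this vector lies in $V[y,z]$, and both $p_{v'_n}(y)$ and $p_{v'_n}(z)$ are $O(2^{-n(1-H)})$.

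Let $F$ be a finite linear combination of variables $e^{iX(v')}$, and put $F_n:=F\circ D^{-n}\circ\tau_c$. By Step 1, applied to the vectors $v+v_n'$, the two sides of (4) with $F_n$ in place of $G$ differ by $o(1)$. By Lemma 6.1, $\|F_n-G\|_1=\|F-G\|_1$, and the choice of $F$ makes this arbitrarily small. ∎

We now extract from (4) a restricted form of the Gaussian integration by parts formula familiar from Stein's method.

**Lemma 6.3.** *In the situation of Lemma 6.2, suppose that $H\ne\frac12$ and that $p_v(x)\to0$ as $|x|\to\infty$. Then*
$$\mathbb E\big[Ge^{iX(v)}X(e)\big]=i\langle v,e\rangle\,\mathbb E\big[Ge^{iX(v)}Q\big].$$

*Proof.* Put $F:=Ge^{iX(v)}$ and $t(s):=sp_v(z)-(1-s)p_v(y)$. For every $v\in V[y,z]$, identity (4) can be written as
$$\big(p_v(y)+p_v(z)\big)\int_0^1\mathbb E\big[F\,X(e)\,e^{it(s)L^{-2H}X(e)}\big]\,ds=0 .$$
Since $H\ne\frac12$, the function $|x-y|^{2H}+|z-x|^{2H}$ is not constant on $[y,z]$. So the first factor is a nonzero linear functional on $V[y,z]$. The integral therefore vanishes off a hyperplane, and by continuity along lines it vanishes everywhere.

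Now let $v$ be as in the statement, and put $C:=\sup|p_v|$ and $\xi_{y,z}:=L^{-H}X(e)\overset d=X_1$. By (3), $\int_0^1t(s)\,ds=-\langle v,e\rangle$. The inequality $|e^{i\alpha}-1-i\alpha|\le\min(2|\alpha|,\alpha^2)$ thus yields
$$\big|\mathbb E[FX(e)]-i\langle v,e\rangle\mathbb E[F\xi_{y,z}^2]\big|\le\|G\|_\infty\,\mathbb E\big[X_1^2\min(2C,\,C^2L^{-H}|X_1|)\big].$$
The right hand side tends to $0$ as $L\to\infty$.

We use this estimate for the larger intervals $[y,2^k]$, $[-2^k,z]$ and $[-2^k,2^k]$. The first two increments minus the third add up to $e$. By (3), their inner products with $v$ tend to $\frac12p_v(y)$, $-\frac12p_v(z)$ and $0$. Moreover, $\xi_{y,2^k}^2-X_1^2\circ D^k$ and $\xi_{-2^k,z}^2-X_{-1}^2\circ D^k$ tend to $0$ in $L^1$. Consequently,
$$\mathbb E[FX(e)]=\frac i2\lim_{k\to\infty}\Big(p_v(y)\,\mathbb E[F\,(X_1^2\circ D^k)]-p_v(z)\,\mathbb E[F\,(X_{-1}^2\circ D^k)]\Big).$$
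By the ergodic theorem and Lemma 6.1, the Cesàro means of $X_{\pm1}^2\circ D^k$ converge to $Q$ in $L^1$. The assertion now follows from (3). ∎

**Theorem 6.4.** *Let $H\ne\frac12$. Then $t^{2H}X_{1/t}$ has stationary increments on $[0,\infty)$ if and only if $X$ is a scale mixture of $B^H$.*

*Proof.* Sufficiency follows from the orthogonality of $J_H$. For necessity, fix $G\in L^\infty(\mathcal I)$ such that $Q$ is bounded on $\{G\ne0\}$, and put
$$\Psi(v):=\mathbb E\big[G\,e^{iX(v)+Q\|v\|^2/2}\big].$$
Its directional derivatives are
$$\partial_e\Psi(v)=\mathbb E\big[G\,e^{iX(v)+Q\|v\|^2/2}\big(iX(e)+Q\langle v,e\rangle\big)\big].$$
Lemma 6.3, applied to $Ge^{Q\|v\|^2/2}$, gives
$$\partial_{b_z-b_y}\Psi(v)=0\quad\text{if }v\in V[y,z]\text{ and }p_v\text{ vanishes at infinity.}\tag{6}$$
We claim that $\Psi$ is constant.

**Case $H<\frac12$:** Every $p_v$ vanishes at infinity. Since $b_0=0$, we can write $v=\sum_{j=0}^nc_jb_{x_j}$ with $x_0<\dots<x_n$ and $\sum c_j=0$. By (6), $\Psi$ is constant on the line $v+\mathbb R(b_{x_n}-b_{x_0})$. This line contains a vector of the same form without the point $x_n$. Induction on $n$ gives $\Psi(v)=\Psi(0)$.

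**Case $H>\frac12$:** Let $\ell$ be the linear functional with $\ell(b_x)=x$. If $\ell(v)=0$, then $p_v(x)=O(|x|^{2H-2})$. For such $v\in V[y,z]$ and for $z'>z$, we subtract the instances of (6) for $[y,z']$ and $[y,z]$ and obtain
$$\partial_{b_{z'}-b_z}\Psi(v)=0.\tag{7}$$
This extends to every $v\in V[y,z]$. Indeed, the vectors $v-\ell(v)(b_z-b_{z-n})/n$ lie in $V[z-n,z]\cap\ker\ell$ for large $n$ and converge to $v$ in norm, and $\partial_e\Psi$ is norm continuous.

Now write $v=\sum_ke_k$ with $e_k=c_k(b_{x_k}-b_{x_{k-1}})$ and $x_0<x_1<\cdots$, and refine the partition. The coefficients $c_k$ and the partial sums stay bounded. On bounded sets we have $|\partial_e^2\Psi|\le C\|e\|^2$. So (7), applied to the partial sums, and Taylor's formula give
$$|\Psi(v)-\Psi(0)|\le C'\sum_k|x_k-x_{k-1}|^{2H}.$$
The right hand side tends to $0$ with the mesh.

In both cases $\Psi(v)=\mathbb E\,G$ for all admissible $G$. Hence $\mathbb E[e^{iX(v)}\mid\mathcal I]=e^{-Q\|v\|^2/2}$, so $X\overset d=RB^H$ with $R^2\overset d=Q$. ∎

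For example, the Rosenblatt process has a nonzero third moment, so by Theorem 6.4 it is not invariant under time inversion. Such an invariance is stated in [DK21, §2]. The substitution used there depends on $t$ and identifies only the one-dimensional marginals.

### 6.2 The case $H=\frac12$

The following construction superposes triangular pulses, in the spirit of the micropulses of [CM96]. Their intensity is chosen to respect the symmetry found in [Ta88].

**Example 6.5.** (A non-Gaussian process with Takenaka's symmetry.) On the set of real triples $m=(x,y,z)$ with $x<y<z$, consider the measure
$$d\mu=\frac{dx\,dy\,dz}{(y-x)(z-y)(z-x)} .$$
It is invariant under translations, under dilations, and under the map $m\mapsto m^*$ that inverts and reorders the three points. Let $\Lambda_m$ be the tent function with support $[x,z]$ and peak at $y$, normalized by $\int\Lambda_m'^2=1$. Put $f_m:=\Lambda_m-\Lambda_m(0)$. Then
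$$f_m(t+h)-f_m(h)=f_{m-h}(t),\qquad c^{-1/2}f_m(ct)=f_{m/c}(t),\qquad tf_m(1/t)=\pm f_{m^*}(t).\tag{8}$$

To check the last identity, let $xyz\ne0$. Consider the continuous functions that vanish at $0$, are affine off $\{x,y,z\}$, and have equal finite limits at $\pm\infty$. They form the line $\mathbb Rf_m$, and $f\mapsto tf(1/t)$ maps this line to the corresponding line for $m^*$. The normalization is preserved, because the image of $f$ has Dirichlet integral
$$\int\big(f(s)-sf'(s)\big)^2\frac{ds}{s^2}=\int f'^2-\int(f^2/s)'=\int f'^2 .$$

Next we show that $\int f_m(1)^2\,d\mu<\infty$. In the coordinates $x$, $L=z-x$, $p=(y-x)/L$, and with $q=p(1-p)$, we have $d\mu=dx\,dL\,dp/(L^2q)$ and $\|\Lambda_m\|_\infty^2=Lq$. For fixed $L$ and $p$, the integral $\int f_m(1)^2dx=\|\Lambda_m(\cdot+1)-\Lambda_m\|_2^2$ is bounded by each of
$$4\|\Lambda_m\|_2^2\le4L^2q,\qquad\|\Lambda_m\|_\infty\|\Lambda_m'\|_1=2Lq,\qquad\|\Lambda_m'\|_2^2=1 .$$
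It is therefore at most $\min(4L^2q,\sqrt{2Lq})$, which is integrable against $dL\,dp/(L^2q)$.

By the Lévy–Khintchine formula,
$$\Phi(v):=\exp\int\big(\cos f_m(v)-1\big)\,d\mu(m)$$
is the characteristic functional of a process $X$ on $\mathbb R$. All its moments are finite, since $|f_m(t)|\le|t|^{1/2}$. By (8), $X$ is a $\frac12$-self-similar si-field with $(tX_{1/t})_t\overset d=(X_t)_t$.

The fourth cumulant of $X(v)$ is $\kappa(v)=\int f_m(v)^4d\mu$, and $\kappa(b_1)>0$. If $X$ were a scale mixture of Brownian motion on $[0,\infty)$, we would have $\kappa(v)=\kappa(b_1)\|v\|^4$ there. Taking $v=b_1\pm e_n$, with $e_n=b_{n+1}-b_n$ and $n\ge1$, would give
$$\int f_m(b_1)^2f_m(e_n)^2\,d\mu=\tfrac13\kappa(b_1).$$
But $|f_m(e_n)|\le1$ and $f_m(e_n)\to0$ for each $m$, so the integral tends to $0$. Thus Theorem 6.4 fails for $H=\frac12$, and Theorem 4.3 fails for the sign-changing weight $w(t)=t$.

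Reflection positivity excludes such examples.

**Theorem 6.6.** *For every $H\in(0,1)$, the process $(t^{-H}X_t)_{t>0}$ is reflection positive for $((0,\infty),(0,1),\theta)$ if and only if $H\le\frac12$ and $X$ is a scale mixture of $B^H$.*

*Proof.* By Lemma 2.3 and Proposition 5.1, a nonzero scale mixture of $B^H$ is reflection positive exactly for $H\le\frac12$. It remains to show that reflection positivity forces $X$ to be a scale mixture. For $H\ne\frac12$ this follows from Theorem 6.4.

Let $H=\frac12$ and $0<s<1$. By $L^2$-continuity, $N:=X_s-sX_1$ lies in $\mathcal E_+$, and $\Theta N=s(X_{1/s}-X_1)$. The increments of $X$ are orthogonal, so $\mathbb E[N\,\Theta N]=0$. The Cauchy–Schwarz inequality for the semidefinite form on $\mathcal E_+$ gives
$$\mathbb E[F\,(X_{1/s}-X_1)]=0\quad\text{for all }F\in\mathcal E_+ .$$
By scaling, $X$ is a martingale.

So the $X_{k+1}-X_k$ form a stationary sequence of square integrable martingale differences. The Billingsley–Ibragimov invariance principle for such sequences, in its nonergodic form (see [DR00]), states that $n^{-1/2}X_{\lfloor nt\rfloor}$ converges in law to a scale mixture of Brownian motion. By self-similarity, its finite dimensional distributions also converge to those of $X$. ∎

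## 7 Perspectives

We close with three questions that the arguments above leave open.

**Problem 7.1.** Does Theorem 6.4 remain true without self-similarity and without moment assumptions, as Theorem 4.3 does?

**Problem 7.2.** Describe all $\frac12$-self-similar si-fields on $\mathbb R$ with $tX_{1/t}\overset d=X_t$.

**Problem 7.3.** Weyl elements like $S_a$ exist in every simple Lie group of real rank one. Is there an analog of Theorem 4.3 on the Heisenberg group, with the Korányi inversion in place of $\theta$?

## Appendix A. A functional equation

**Lemma A.1.** *Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $f:\mathbb K^\times\to\mathbb R$ be continuous. Suppose that (2) holds for all $p\in\mathbb K^\times$ and $\lambda\ne0,\pm1$, with $\kappa=(1-\lambda)/(1+\lambda)$. Then $f(p)=f(1)+\beta\log|p|$ for some $\beta\in\mathbb R$.*

*Proof.* The map $\lambda\mapsto\kappa$ is an involution of $\mathbb K\setminus\{0,\pm1\}$. Comparing (2) for $\lambda$ and for $\kappa$, we see that $o(p):=f(p)-f(-p)$ satisfies $o(\kappa p)=o(\lambda p)$. The ratio $\kappa/\lambda$ takes every positive value for $0<\lambda<1$, and it equals $-\frac16$ for $\lambda=2$. Hence $o(-p)=o(p)$, so $o=0$.

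Thus $f$ is a function on $A:=\mathbb K^\times/\{\pm1\}$, a group isomorphic to $\mathbb R$ or $\mathbb R\times\mathbb T$. With $\delta_\lambda f(p):=f(\lambda p)-f(p)$, equation (2) reads $\delta_\lambda\delta_\kappa f=0$.

Almost every pair $(\kappa_1,\kappa_2)$ generates a dense subgroup of $A$. Indeed, for $|\kappa_1|\ne1$ the quotient $A/\kappa_1^{\mathbb Z}$ is a torus, to which Kronecker's theorem applies. For the corresponding pair $(\lambda_1,\lambda_2)$, the function $\delta_{\lambda_1}\delta_{\lambda_2}f$ is invariant under $\kappa_1$ and $\kappa_2$, hence constant. By continuity, $\delta_{\lambda_1}\delta_{\lambda_2}f$ is a constant $B(\lambda_1,\lambda_2)$ for all $\lambda_1,\lambda_2\in\mathbb K^\times$.

The identity $\delta_{\lambda\lambda'}f(p)=\delta_{\lambda'}f(\lambda p)+\delta_\lambda f(p)$ shows that $B$ is a continuous homomorphism in each variable. So $B(\lambda_1,\lambda_2)=c\log|\lambda_1|\log|\lambda_2|$. Since $\lambda=\frac12$ corresponds to $\kappa=\frac13$, we have $B(\frac12,\frac13)=0$, and thus $c=0$. Every $\delta_\lambda f$ is therefore constant. This means that $f-f(1)$ is a continuous homomorphism $\mathbb K^\times\to\mathbb R$, hence a multiple of $\log|\cdot|$. ∎
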